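\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\ES}{\operatorname{ES}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ME}{M^{\mathrm{ES}}}

\title{E-Backtesting Expected Shortfall and Other Risk Measures\\ without Auxiliary Forecasts or Time-series Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consistent anytime-valid backtests of Expected Shortfall (ES) for dependent losses have relied on a Value-at-Risk (VaR) forecast or on a parametric VaR model. We determine when neither is needed. For any lower semicontinuous law-invariant risk measure, a family of conditional loss distributions with unrestricted dynamics admits a consistent backtest from the risk forecasts alone if and only if no mixture of its members is riskier than its riskiest component. For convex risk measures this holds for every family ordered by stop-loss order, and hence for every volatility model with centered iid innovations. One e-process is valid under a null containing all these families. It detects every stationary ergodic form of under-reporting, at the optimal growth rate for that null. For ES we give a second, exactly computable e-process. Under a density condition and arbitrary tight volatility, it detects relative under-reporting $\Delta$ within $(2+o(1))v\Delta^{-2}\log\log(1/\Delta)$ observations, where $v$ is the asymptotic variance of the empirical ES. The constant cannot be improved even for iid losses. Without the density condition, the minimax sample size is $\Delta^{-3+o(1)}$.
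\end{abstract}

\section{Introduction}

A bank's market-risk capital is based on its Expected Shortfall (ES) forecast. A regulator would like to check this number against losses as they arrive. The check should keep its error guarantee whenever it is stopped, and it should eventually catch persistent under-reporting.

The obstacle is that a mixture of distributions can have a larger ES than each of its components. The same fact makes ES non-elicitable \citep{G11}. \citet{WWZ26} avoid the obstacle by also asking for a correct Value-at-Risk (VaR) forecast. \citet{WY26} ask how to proceed when no such forecast is available. They assume that the conditional VaR follows an AR(1)-GARCH(1,1) recursion and lies a fixed margin below the report, and they take an infimum of betting products over the unknown parameters. They prove power one when the AR-GARCH parameter is known, and the error bound for their computed statistic holds in the limit of grid refinement. This leaves open which assumptions a stand-alone backtest really needs, and how many observations the missing VaR costs.

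We show that no model for the dynamics is needed, because the report itself tells the tester which days can be compared. Suppose that of any two conditional loss distributions one is riskier in stop-loss order, as in any volatility model. Then the days with an adequate report of at most $r$ still have ES at most $r$ after they are pooled. This remains true however those days are selected, and the tester need not know the distributions. The argument applies equally to every law-invariant convex risk measure.

We turn this observation into four results.
\begin{enumerate}
\item Among assumptions that restrict the conditional distributions but not their dynamics, we characterize those that permit a consistent stand-alone backtest (Theorem~\ref{thm:char}).
\item One e-process is valid under a null that contains all these assumptions. It has the optimal growth rate for this null against every stationary ergodic alternative (Theorem~\ref{thm:growth}).
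\item For ES with a density near the VaR, unknown volatility dynamics cost nothing to first order in the detection time (Theorem~\ref{thm:sharp}).
\item In the worst case, the missing VaR raises the sample size for detecting relative under-reporting $\Delta$ from order $\Delta^{-2}$ to $\Delta^{-3+o(1)}$ (Theorem~\ref{thm:minimax}).
\end{enumerate}

Several ingredients come from earlier work. \citet{BD22} use the ES forecast as a regressor for the quantile, which is exact in scale models; their tests are asymptotic and have a fixed sample size. Conditioning on the forecast is the basis of calibration diagnostics \citep{GR23}. The role of convex level sets in backtesting, and backtests built on the ES minimization formula, appear in \citet{AS17}; \citet{OD26} treat other risk measures that come with an auxiliary forecast. Taking an infimum over a nuisance parameter follows \citet{CLZ24} and \citet{WY26}.

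Our general statistic is modeled on the test of \citet{H65}, and its validity proof uses the reverse information projection \citep{GHK24}. \citet{BHLP20} study adaptive choices from a \emph{known} convex set of distributions; our convex sets are unknown and their union is not convex. For iid data, optimal rates are studied by \citet{AKJ21} for ES, and by \citet{S25}, \citet{RR26} and \citet{DS26} for general nulls. Iterated-logarithm sample sizes go back to \citet{F64} and \citet{R70}; see also \citet{ARR25}. Table~\ref{tab:lit} lists the closest backtests.

\begin{table}[ht]
\centering\small
\caption{Backtests of ES for dependent losses.}\label{tab:lit}
\begin{tabular}{@{}llp{5.2cm}l@{}}
\toprule
Method & Forecasts & Assumptions & Validity\\
\midrule
\citet{WWZ26} & ES and VaR & Correct VaR & Anytime\\
\citet{BD22} & ES & Mixing; linear regressions & Asymptotic\\
\citet{WY26} & ES & AR-GARCH VaR; margin & Anytime\\
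This paper & ES & Any unknown stable family; arbitrary dynamics & Anytime\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:null} introduces the null hypothesis and the characterization. Section~\ref{sec:ts} constructs the general e-process, and Section~\ref{sec:cost} determines the sample sizes for ES. Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{From mixtures to a testable null}\label{sec:null}

\subsection{Risk measures and reports}

Losses take values in a closed interval $\I\subseteq[-\infty,\infty]$. Infinite endpoints serve only to make $\I$ compact, so unbounded real losses are included. Let $\mathcal P$ be the set of distributions on $\I$ with the weak topology. A \emph{risk measure} is a lower semicontinuous map $\rho:\mathcal P\to[-\infty,\infty]$.

The main example is $\ES_p(F)=(1-p)^{-1}\int_p^1\VaR_u(F)\dd u$ for $p\in(0,1)$, where $\VaR_u$ is the lower $u$-quantile. We set $\ES_p(F)=-\infty$ if $F(\{-\infty\})\ge p$. Fatou's lemma for quantile functions shows that $\ES_p$ is lower semicontinuous for every $\I$. For $F$ on $\R$, \citet{RU02} give
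\begin{equation}\label{eq:ru}
\ES_p(F)=\min_{z\in\R}\int\ell(y,z)\dd F(y),\qquad
\ell(y,z)=z+\frac{(y-z)_+}{1-p},
\end{equation}
with the minimum attained at $\VaR_p(F)$. We call $\rho$ \emph{convex} if
\[
\rho(F)=\sup_\mu\Big\{\int\ES_u(F)\,\mu(\mathrm du)-\beta(\mu)\Big\}
\]
for some set of probability measures $\mu$ on $[0,1]$ and some real penalty $\beta$. Here $\ES_0$ is the mean and $\ES_1$ is the essential supremum. Every law-invariant convex monetary risk measure on bounded losses has this form \citep{JST06}. By Fatou's lemma, such a $\rho$ is lower semicontinuous whenever $\I$ is bounded below.

On day $t\ge1$, the tester sees a report $r_t\in\R$ and a state $X_t$, and then the loss $L_t$. The state lies in a complete separable metric space $(\mathcal X,d)$. It is optional: \emph{no state} means that $\mathcal X$ is a single point. The filtration $(\mathcal F_t)$ may contain information hidden from the tester. We require only that $L_t$ be adapted and $(r_t,X_t)$ predictable, and we write $F_t$ for the law of $L_t$ given $\mathcal F_{t-1}$.

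Let $O_t=(r_t,X_t,L_t)$. An \emph{e-process} is a sequence of $[0,\infty]$-valued statistics $M_t$ of $O_1,\dots,O_t$ such that $\E M_\tau\le1$ under the null for every finite stopping time $\tau$. Rejecting when $M_t\ge1/\alpha$ then has error probability at most $\alpha$.

\subsection{The null hypothesis}

Throughout, $(\omega_i)$ denotes a finite probability vector.

\begin{definition}
A family $\mathcal C\subseteq\mathcal P$ is \emph{stable} if $\rho(\sum_i\omega_iG_i)\le\max_i\rho(G_i)$ whenever all $G_i\in\mathcal C$. A set $\mathcal S\subseteq\R\times\mathcal X\times\mathcal P$ is \emph{poolable} if
\begin{equation}\label{eq:pool}
\rho\Big(\sum_i\omega_iG_i\Big)\le\max_ir_i+\max_{i,j}d(x_i,x_j)
\qquad\text{whenever all }(r_i,x_i,G_i)\in\mathcal S.
\end{equation}
\end{definition}

Our null hypothesis is
\[
H_0:\quad\text{some nonrandom poolable set contains $(r_t,X_t,F_t)$ almost surely for all $t$.}
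\]
The set is unknown to the tester. Taking one triple in \eqref{eq:pool} shows that $H_0$ implies $\rho(F_t)\le r_t$. The next result gives conditions for the converse. A \emph{chain} is a family of laws on $\R$ that is totally ordered by stop-loss order, in which $F$ is below $G$ if $\int(y-z)_+\dd F\le\int(y-z)_+\dd G$ for all $z$.

\begin{proposition}\label{prop:models}
For convex $\rho$, every chain is stable. If the losses are real-valued and $\rho(F_t)\le r_t$ for all $t$, then $H_0$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] All $F_t$ lie in a fixed stable family.
\item[(b)] $\rho$ is convex, and the conditional laws of $L_t-m(X_t)$ lie in a fixed chain, for some $1$-Lipschitz function $m$.
\item[(c)] $\rho=\ES_p$, and $\VaR_p(F_t)=q(X_t)$ for some $1$-Lipschitz function $q$.
\end{enumerate}
\end{proposition}

\begin{example}
Let $L_t=\sigma_tZ_t$, where $Z_t$ is independent of $\mathcal F_{t-1}$ and has a fixed unknown law with mean zero. By Jensen's inequality, the laws of $\sigma Z_1$, $\sigma>0$, form a chain. So (a) holds with no state for \emph{every} positive predictable $(\sigma_t)$. This covers GARCH models of any order, asymmetric and long-memory volatility, structural breaks, and changes of position size that the tester does not see. The shape may vary too: compound Poisson losses with a fixed nonnegative claim distribution and arbitrary predictable intensity also lie in a chain. With $X_t=L_{t-1}$, case (b) adds any $1$-Lipschitz autoregressive mean.

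Case (c) contains the null of \citet{WWZ26}, with $X_t$ the reported VaR. It also contains the null of \citet{WY26}, without their margin, if their residual VaR $z$ is known to lie in a compact interval. To see this, let $X_t$ be their family of candidate VaRs $(\theta,z)\mapsto\mu_t(\theta)+\sigma_t(\theta)z$, with the uniform metric, and let $q$ be evaluation at the true pair.
\end{example}

\subsection{When is a stand-alone backtest possible?}

Let $Q$ be a stationary ergodic law of $(O_t)_{t\in\mathbb Z}$. Put $W_t=(r_t,X_t,O_{t-1},O_{t-2},\dots)$, and let $Q_w$ be the law of $L_0$ given $W_0=w$. We say that $Q$ \emph{under-reports} if $\rho(Q_{W_0})>r_0$ with positive probability.

Suppose there is no state. For $\mathcal C\subseteq\mathcal P$, let $H(\mathcal C)$ be the hypothesis that $F_t\in\mathcal C$ and $\rho(F_t)\le r_t$ for all $t$. We do not require alternatives to lie in $\mathcal C$, since a failure of the model should not shelter under-reporting.

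\begin{theorem}\label{thm:char}
For every risk measure $\rho$ and every family $\mathcal C$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal C$ is stable.
\item[(ii)] Some e-process for $H(\mathcal C)$ tends to infinity almost surely under every stationary ergodic $Q$ that under-reports.
\item[(iii)] For every $G\in\mathcal P$ and real $r<\rho(G)$, some test of $H(\mathcal C)$ has power greater than its size against iid losses from $G$ with constant report $r$.
\end{enumerate}
In (ii), the same e-process works for all stable families.
\end{theorem}

Necessity follows from the familiar hidden-mixture argument. The substance of the theorem is that no other obstacle exists, even when $\mathcal C$ is unknown. The next example shows why the location in Proposition~\ref{prop:models}(b) cannot be left as free as the volatility.

\begin{example}
Let $p=0.975$, $a=2.28$ and $k=2.3$. Write $\varphi$ and $\bar\Phi$ for the standard normal density and survival function. Since $k-1\ge a^2/4$, the function
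\[
f(y)=\varphi(y)(k-1+y^2-ay)/k=\varphi(y)-\{(y-a)\varphi(y)\}'/k
\]
is a density. Let $V_t$ have density $f$, and let a hidden predictable $\sigma_t$ have density $ks^{k-1}$ on $(0,1)$, all independently. The derivative in $s$ of $s^{k-1}\varphi(a+y/s)$ is $ks^{k-2}f(a+y/s)$. Integrating over $(0,1)$ shows that the losses $L_t=a+\sigma_t(V_t-a)$ are iid standard normal, with ES $2.338$. On the other hand, \eqref{eq:ru} at $z=1.25$ gives
\[
\ES_p(V_t)\le z+40\big[\varphi(z)-z\bar\Phi(z)+\{\varphi(z)-a\bar\Phi(z)\}/k\big]\approx2.261<a,
\]
so $\ES_p(F_t)<a$. Hence no test that is valid for all location--scale models with iid innovations can detect the report $2.28$ for iid standard normal losses.
\end{example}

\section{Time-series losses}\label{sec:ts}

\subsection{The e-process $M_t$}

Let $\mathcal W$ be the product space in which $W_t$ takes values, with first coordinates $r(w)$ and $x(w)$. Fix countable bases for the topologies of $\mathcal W$ and $\I$, where each basic set of $\mathcal W$ depends on finitely many coordinates. Let $\mathcal A_k$ and $\mathcal J_k$ be the finite partitions generated by their first $k$ members, and put $m_k=|\mathcal A_k||\mathcal J_k|$. The partitions refine as $k$ grows, and the cell of any point eventually lies in any given neighborhood of that point.

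Let $\nu_t^k(a,j)$ be the fraction of days $s\le t$ with $W_s\in a\in\mathcal A_k$ and $L_s\in j\in\mathcal J_k$. In this count the unobserved $O_s$, $s\le0$, are replaced by a fixed value. For $A\subseteq\mathcal W$, write
\[
R(A)=\sup_{w\in A}r(w)+\sup_{w,w'\in A}d(x(w),x(w')).
\]
A family $(P_a)$ of laws, indexed by some of the cells, is \emph{feasible} if
$\rho(\sum_a\omega_aP_a)\le R(\bigcup_{a:\omega_a>0}a)$ for all $(\omega_a)$. For a probability $\nu$ on $\mathcal A_k\times\mathcal J_k$ with first marginal $\nu(a)$, define
\[
D_k(\nu)=\inf\sum_{a,j}\nu(a,j)\log\frac{\nu(a,j)}{\nu(a)P_a(j)},
\]
where the infimum is over feasible families indexed by $\{a:\nu(a)>0\}$ and $\inf\varnothing=\infty$. Set $M_0=1$ and
\begin{equation}\label{eq:M}
M_t=\sum_{k\ge1}2^{-k}(t+1)^{-m_k-1}\exp\{tD_k(\nu_t^k)\}.
\end{equation}

\subsection{The optimal growth rate}

For a stationary ergodic $Q$, let $\pi$ be the law of $W_0$. Define
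\[
I(Q)=\inf_P\int\KL(Q_w\|P_w)\,\pi(\mathrm dw),\qquad
K(G,r)=\inf\{\KL(G\|F):\rho(F)\le r\},
\]
where $\KL$ is relative entropy. The first infimum is over Borel kernels $P$ such that $(r(w),x(w),P_w)$ lies in one poolable set for $\pi$-almost every $w$.

\begin{theorem}\label{thm:growth}
For every risk measure $\rho$, the process $M_t$ is an e-process for $H_0$. Under every stationary ergodic $Q$, almost surely,
\[
\lim_{t\to\infty}\frac1t\log M_t=I(Q)\ge\E_QK(Q_{W_0},r_0),
\]
and the right side is positive if $Q$ under-reports. Every e-process $M_t'$ for $H_0$ satisfies $\limsup_tt^{-1}\log M_t'\le I(Q)$ almost surely under $Q$.
\end{theorem}

To compare this rate with known ones, let $\rho=\ES_p$ and $\I=[-\infty,\infty]$. Suppose that under $Q$,
\[
L_t=m(X_t)+\sigma_tZ_t,\qquad r_t=m(X_t)+\sigma_t\tilde r,\qquad 0<\tilde r<\ES_p(F)<\infty,
\]
where $\sigma_t>0$ and $Z_t$ is independent of $W_t$ with law $F$ on $\R$. Let $\kappa$ be the infimum of $\KL(F\|G)$ over laws $G$ on $\R$ with $\ES_p(G)\le\tilde r$.

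\begin{proposition}\label{prop:oracle}
In this setting $I(Q)\ge\kappa>0$. For iid losses from $F$ and constant report $\tilde r$, no e-process for the iid null $\ES_p\le\tilde r$ grows at a rate above $\kappa$. Moreover, with $0/0=1$,
\[
\kappa\ge\inf_{z\le\tilde r}\ \sup_{0<u\le1-p}\int\log\Big\{1-u+\frac{u(y-z)_+}{(1-p)(\tilde r-z)}\Big\}\dd F(y).
\]
\end{proposition}

With $z$ restricted by their margin, the last expression is the bound $\gamma^\star$ of \citet[Proposition~4]{WY26}. There it is an upper bound on growth under AR-GARCH dynamics. Its margin-free version is here a lower bound under every stationary volatility process.

\section{The cost of an unreported VaR}\label{sec:cost}

Growth rates do not show how many observations are spent on the unknown family. We now settle this for $\rho=\ES_p$, with no state, positive reports and nonnegative losses. For signed losses one uses the positive part. This maps chains to chains, and it leaves ES unchanged when VaR is nonnegative.

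\subsection{Choosing the bins and the betting process}

Fix $\lambda,\delta\in(0,1/2]$. Round each report up to $b_t=\exp(\delta\lceil\delta^{-1}\log r_t\rceil)$, and call the days with the same value $b$ a \emph{bin}. Define
\begin{gather*}
\lambda_t=\min\big\{\lambda,\ \lambda^2\,\#\{s\le t:b_s=b_t\}\big\},\\
\ME_t(\lambda,\delta)=\prod_b\ \min_{0\le z\le b}\ \prod_{s\le t:\,b_s=b}\big\{1-\lambda_s+\lambda_s\ell(L_s,z)/b\big\}.
\end{gather*}
Each bin has its own candidate VaR. Bets in a new bin start small, which limits the effect of overfitting that candidate to a few observations. To avoid tuning, put $\lambda^{(i)}=\exp(-i/\log i)$, $\delta^{(i)}=\lambda^{(i)}/\sqrt{\log i}$ and
\[
\ME_t=\sum_{3\le i\le t}\frac{\ME_t(\lambda^{(i)},\delta^{(i)})}{2i\log^2i}.
\]

\begin{proposition}\label{prop:es}
$\ME_t(\lambda,\delta)$ and $\ME_t$ are e-processes for $H_0$. Each minimum is attained at $0$, at $b$, or at a loss observed in the bin.
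\end{proposition}

Thus $\ME_t$ is computed by finite enumeration, and the error bound applies to the computed number.

\subsection{The detection time with a density}

Call a sequence of laws $G_n$ on $[0,\infty)$ \emph{regular} if the following hold, with $z_n=\VaR_p(G_n)$:
\begin{itemize}
\item $\ES_p(G_n)=1+\Delta_n$ with $0<\Delta_n\to0$;
\item $y^2$ is uniformly integrable under $(G_n)$, and the variance of $\ell(\cdot,z_n)$ under $G_n$ tends to some $v>0$;
\item for some $a>0$, each $G_n$ has a density of at least $a$ on $[z_n-a,z_n+a]$.
\end{itemize}
Under the $n$th alternative $\Pp_n$, let $L_t=r_tZ_t$, where $Z_t\sim G_n$ is independent of $\mathcal F_{t-1}$. This is a volatility model whose true ES is $(1+\Delta_n)r_t$. The predictable process $(r_t)$ may be nonstationary and may react to past losses. We assume only that $\log r_t$ is tight, uniformly in $t$ and $n$. Put
\[
\Lambda_n=\log\log(1/\Delta_n),\qquad T_n^*=2v\Delta_n^{-2}\Lambda_n.
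\]

\begin{theorem}\label{thm:sharp}
Let $\alpha,\eta\in(0,1)$.
\begin{enumerate}
\item[(a)] For every such sequence of alternatives and all integers $T_n\ge T_n^*$,
\[
\log\ME_{T_n}\ge(1-o_{\Pp}(1))\frac{T_n\Delta_n^2}{2v}-(1+o(1))\Lambda_n.
\]
In particular, $\ME_t$ reaches $1/\alpha$ by time $(1+\eta)T_n^*$ with probability tending to one.
\item[(b)] Let $G$ on $[0,\infty)$ have $\ES_p(G)=1$, finite variance, and a density bounded away from zero near its VaR. There is a regular sequence $G_n\to G$ with the following property when $r_t\equiv1$. Every rejection time $\tau$ with $\Pp(\tau<\infty)\le\alpha$ under iid losses from $G$ satisfies $\liminf_n\Pp_n(\tau\le(1-\eta)T_n^*)\le\alpha$.
\end{enumerate}
\end{theorem}

So a test that is valid under all of $H_0$, and faces arbitrary volatility, matches the best guarantee available to a test that assumes iid losses.

\subsection{The detection time in the worst case}

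Fix $B\ge9$. Let $\mathcal Q_\Delta$ be the class of all processes such that, for every $t$,
\[
1\le r_t\le2,\qquad \E[L_t^2\mid\mathcal F_{t-1}]\le B,\qquad \ES_p(F_t)\ge(1+\Delta)r_t.
\]
No ordering, density or stationarity is assumed.

\begin{theorem}\label{thm:minimax}
Let $\alpha\in(0,1)$ and $\Delta\to0$.
\begin{enumerate}
\item[(a)] For $T=\lceil\Delta^{-3}\log^2(1/\Delta)\rceil$, we have $\inf_{\Pp\in\mathcal Q_\Delta}\Pp(\ME_T\ge1/\alpha)\to1$.
\item[(b)] There are $c=c(p)>0$ and $\Pp_\Delta\in\mathcal Q_\Delta$, with $L_t/r_t$ iid, such that every level-$\alpha$ test of $H_0$ rejects by time $c\Delta^{-3}$ with $\Pp_\Delta$-probability at most $\alpha+o(1)$. The test may depend on $\Delta$.
\end{enumerate}
\end{theorem}

If a VaR forecast in $[0,r_t]$ is supplied, no minimization is needed, and inequality \eqref{eq:recip} in the proof shows that order $\Delta^{-2}$ observations suffice. The worst-case cost of the missing VaR is therefore a factor $\Delta^{-1+o(1)}$. Part (b) also shows that the density condition in Theorem~\ref{thm:sharp} cannot be dropped.

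\section{Conclusion}\label{sec:conc}

When the dynamics are unrestricted, a risk measure can be backtested from its own forecasts exactly when the family of conditional distributions is stable. For convex risk measures, volatility models have this property, whether or not the risk measure is elicitable. For ES, the unknown dynamics have no first-order cost under a density condition, and the missing VaR has a polynomial cost in the worst case.

The general process $M_t$ is a theoretical construction, and we do not claim that it is efficient to compute. The sample-size results concern ES with no state. They are asymptotic, and we have not studied performance over regulatory horizons. Sharp sample sizes with a state, or for other risk measures, remain open.

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
By \eqref{eq:ru}, $\ES_u$ is increasing in stop-loss order for $0<u<1$. The cases $u=0,1$ follow by taking limits. Hence every convex $\rho$ is increasing in this order. A finite mixture from a chain lies below its largest component, so chains are stable.

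In each of (a)--(c), let $\mathcal S$ consist of the triples $(r,x,G)$ that satisfy the stated condition and $\rho(G)\le r$. Case (a) is immediate. For the other cases, take finitely many triples and put $D=\max_{i,j}d(x_i,x_j)$.

In (b), let $i^*$ index the largest of the underlying chain members. Since $m(x_i)\le m(x_{i^*})+D$, every $G_i$ lies below the shift of $G_{i^*}$ by $D$. So does the mixture, whose risk is therefore at most $r_{i^*}+D$.

In (c), put $z=\max_iq(x_i)$. Then $\ell(y,z)\le\ell(y,q(x_i))+D$, so $\int\ell(y,z)\dd G_i\le r_i+D$ for every $i$. Now apply \eqref{eq:ru} to the mixture.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $\mathcal C$ is stable, then $\{(r,G):G\in\mathcal C,\ \rho(G)\le r\}$ is poolable. So $H(\mathcal C)$ implies $H_0$, and Theorem~\ref{thm:growth} gives (ii) with the process \eqref{eq:M}. Under (ii), rejecting when the e-process reaches $2$ has size at most $1/2$ and power one, which gives (iii).

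If (i) fails, there are $G_i\in\mathcal C$, a mixture $G=\sum_i\omega_iG_i$ and a real $r$ with $\max_i\rho(G_i)\le r<\rho(G)$. Draw hidden predictable iid indices $i_t$ from $(\omega_i)$, let $F_t=G_{i_t}$, and report $r$. This process satisfies $H(\mathcal C)$, and its observed losses are iid from $G$. So (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
\emph{Step 1: validity.} Let $H_0$ hold with the set $\mathcal S$, and fix $k$. Let $(a_s,j_s)$ be the cells recorded on day $s$; the cell $a_s$ is predictable. Let $H_a$ be the convex hull of
\[
\{G:(r(w),x(w),G)\in\mathcal S\text{ for some }w\in a\}.
\]
By \eqref{eq:pool}, every choice of $P_a\in H_a$ is feasible. Let $C_a$ be the closure of the image of $H_a$ in the probability simplex on $\mathcal J_k$. It is compact and convex.

Call an empirical distribution $\nu$ on $\mathcal A_k\times\mathcal J_k$ \emph{possible} if, whenever $\nu(a,j)>0$, some element of $C_a$ charges $j$. Almost surely $F_s\in H_{a_s}$ and $F_s(j_s)>0$ for all $s$, so every $\nu_t^k$ is possible. For a possible $\nu$ and $\nu(a)>0$, let $P_a^*$ minimize $\KL(\nu(\cdot|a)\|\cdot)$ over $C_a$. The minimum is finite by convexity. Put $e_\nu(a,j)=\nu(j|a)/P_a^*(j)$, interpreted as $0$ if $\nu(a,j)=0$. Put $e_\nu(a,\cdot)=1$ if $\nu(a)=0$.

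Differentiating the relative entropy at $P_a^*$ in the direction of $G\in C_a$ gives $\sum_je_\nu(a,j)G(j)\le1$. Hence $N_t^\nu=\prod_{s\le t}e_\nu(a_s,j_s)$ is a nonnegative supermartingale. On the event $\nu_t^k=\nu$,
\[
\log N_t^\nu=t\sum_a\nu(a)\KL(\nu(\cdot|a)\|P_a^*)\ge tD_k(\nu).
\]
The inequality holds because $(P_a^*)$ is a limit of images of feasible families, and relative entropy on a finite set is a continuous $[0,\infty]$-valued function of its second argument.

There are at most $(n+1)^{m_k-1}$ empirical distributions of $n$ points. For each $n\ge1$, give each possible one the weight $2^{-k}(n+1)^{-m_k-1}$. Summed over $\nu$, $n$ and $k$, these weights total less than one. The corresponding weighted sum of the $N^\nu_t$ is a nonnegative supermartingale that dominates $M_t$ for $t\ge1$. It stays a supermartingale if its initial value is raised to one. Optional stopping proves validity.

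\emph{Step 2: a fixed partition.} Let $\xi=\pi\otimes Q$ be the law of $(W_0,L_0)$, and let $\xi^k$ be its image on $\mathcal A_k\times\mathcal J_k$. The replacement of unobserved values affects finitely many days for each $k$. So the ergodic theorem gives $\nu_t^k\to\xi^k$ almost surely. In $D_k(\nu_t^k)$, discard the cells with $\pi(a)=0$. Their contributions are nonnegative, and the remaining family is still feasible. Joint lower semicontinuity of relative entropy, compactness of the simplex, and the continuity just noted give $\liminf_tD_k(\nu_t^k)\ge D_k(\xi^k)$. Therefore
\begin{equation}\label{eq:low}
\liminf_tt^{-1}\log M_t\ge\sup_kD_k(\xi^k)\quad\text{almost surely.}
\end{equation}

\emph{Step 3: refining the partition.} Suppose $\sup_kD_k(\xi^k)<\gamma<\infty$. We show that $I(Q)\le\gamma$. For each $k$, choose a feasible family with value below $\gamma$, and view it as a kernel $P^k$ that is constant on cells. The laws $\pi\otimes P^k$ are tight because $\I$ is compact. Along a subsequence they converge weakly to a law $\pi\otimes P$.

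For bounded continuous $f$ on $\mathcal W\times\I$, let $f_k$ be its infimum on each cell of $\mathcal A_k\times\mathcal J_k$. Then $f_k\uparrow f$ pointwise. The Donsker--Varadhan variational formula gives
\[
\gamma\ge\int f_k\dd\xi-\log\int e^{f_k}\dd(\pi\otimes P^k)
\ge\int f_k\dd\xi-\log\int e^{f}\dd(\pi\otimes P^k).
\]
Letting $k\to\infty$ and taking the supremum over $f$ yields
$\int\KL(Q_w\|P_w)\,\pi(\mathrm dw)=\KL(\xi\|\pi\otimes P)\le\gamma$.

Let $\mathcal S$ be the support of the law of $(r(w),x(w),P_w)$ under $\pi$. It has full measure, and it remains to show that it is poolable. Metrize $\mathcal P$ by a bounded Lipschitz metric. Take finitely many $(r_i,x_i,G_i)\in\mathcal S$ and $\epsilon>0$, and put
\[
U_i=\{w:|r(w)-r_i|<\epsilon,\ d(x(w),x_i)<\epsilon\}.
\]
The set of $w\in U_i$ with $P_w$ within $\epsilon$ of $G_i$ has positive measure. Since $U_i$ is open, this set has a subset $B_i$ of positive measure such that, for all large $k$, every cell meeting $B_i$ lies in $U_i$.

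Let $\bar P_i^k$ and $\bar P_i$ be the $\pi$-averages of $P^k$ and $P$ over $B_i$. Approximating $\1_{B_i}$ in $L^1(\pi)$ by bounded continuous functions shows that $\bar P_i^k\to\bar P_i$ weakly. Also, $\bar P_i$ is within $\epsilon$ of $G_i$. Feasibility and lower semicontinuity give
\[
\rho\Big(\sum_i\omega_i\bar P_i\Big)\le\liminf_k\rho\Big(\sum_i\omega_i\bar P_i^k\Big)\le\max_ir_i+\max_{i,j}d(x_i,x_j)+3\epsilon.
\]
Letting $\epsilon\to0$ and using lower semicontinuity again proves \eqref{eq:pool}. Thus the right side of \eqref{eq:low} is at least $I(Q)$.

\emph{Step 4: the converse.} Take a kernel $P$ allowed in the definition of $I(Q)$, with finite value $\gamma$ and poolable set $\mathcal S$. Let $\mathcal W^\circ$ be a Borel set of full measure on which $(r(w),x(w),P_w)\in\mathcal S$ and $Q_w\ll P_w$. Fix $(r^\circ,x^\circ,G^\circ)\in\mathcal S$.

Define a process as follows. Draw a hidden past $(O_s)_{s\le0}$ from $Q$. On each day, draw $(r_t,X_t)$ from its conditional law under $Q$ given the past. If $W_t\in\mathcal W^\circ$, draw $L_t$ from $P_{W_t}$. Otherwise replace $(r_t,X_t)$ by $(r^\circ,x^\circ)$ and draw $L_t$ from $G^\circ$. This process satisfies $H_0$.

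Under $Q$, almost surely $W_t\in\mathcal W^\circ$ for all $t$. With $\Pi_t=\prod_{s\le t}(\mathrm dQ_{W_s}/\mathrm dP_{W_s})(L_s)$, a change of measure therefore gives $\E_Q[M_t'/\Pi_t]\le1$. By Markov's inequality and the Borel--Cantelli lemma, $M_t'\le t^2\Pi_t$ eventually. The ergodic theorem gives $t^{-1}\log\Pi_t\to\gamma$. Taking a sequence of kernels with $\gamma\to I(Q)$ proves the upper bound, which applies in particular to $M_t$.

Finally, every allowed kernel has $\rho(P_w)\le r(w)$, so $I(Q)\ge\E_QK(Q_{W_0},r_0)$. The set $\{\rho\le r\}$ is closed, so Pinsker's inequality gives $K(G,r)>0$ whenever $\rho(G)>r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
The scale $\sigma_t=(r_t-m(X_t))/\tilde r$ is a function of $W_t$. By affine equivariance of ES, $K(Q_{W_0},r_0)=K(F,\tilde r)>0$. We check that $K(F,\tilde r)=\kappa$.

Let $G\in\mathcal P$ have $\ES_p(G)\le\tilde r$. If $G(\{-\infty\})<p$, then $G$ has no mass at $+\infty$. Moving its mass at $-\infty$ to a real point below its VaR preserves ES and does not increase $\KL(F\|G)$. If $G(\{-\infty\})\ge p$, then $\KL(F\|G)\ge-\log(1-p)\ge\kappa$. For the last inequality, mix a point mass at $-y$, with weight $p+\epsilon$, into $F$. By \eqref{eq:ru} at $z=-y$, the ES of this mixture tends to $-\infty$ as $y\to\infty$, while the relative entropy is at most $-\log(1-p-\epsilon)$.

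The iid upper bound is Step 4 above with a constant kernel $G$. For the last claim, let $G$ on $\R$ have $\ES_p(G)\le\tilde r$, and take $z=\VaR_p(G)$. By \eqref{eq:ru}, the expression in braces has mean at most one under $G$. Its expected logarithm under $F$ is therefore at most $\KL(F\|G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:es}]
Let $H_0$ hold with the set $\mathcal S$, and fix $b>0$. Take finitely many $(r_i,G_i)\in\mathcal S$ with $r_i\le b$. Every mixture of the $G_i$ has ES at most $b$, and hence VaR in $[0,b]$. Since $\ell$ is convex in $z$, the minimax theorem and \eqref{eq:ru} give
\[
\min_{0\le z\le b}\max_i\int\ell(y,z)\dd G_i=\max_\omega\ES_p\Big(\sum_i\omega_iG_i\Big)\le b.
\]
By compactness, one nonrandom $z(b)\in[0,b]$ satisfies $\int\ell(y,z(b))\dd G\le b$ for all $(r,G)\in\mathcal S$ with $r\le b$. Thus
$\prod_{s\le t}\{1-\lambda_s+\lambda_s\ell(L_s,z(b_s))/b_s\}$
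is a nonnegative supermartingale that dominates $\ME_t(\lambda,\delta)$. The weights in $\ME_t$ sum to at most $1/(2\log2)<1$, so $\ME_t$ is an e-process too.

Between consecutive observed losses, each factor is positive and affine in $z$. The logarithm of the product is concave there, so it is minimized at an endpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We drop the index $n$ except in $z_n$. Constants $C$ and $c_1$ depend only on $p$, $a$ and the bound on second moments. Since $\lambda^{(i+1)}/\lambda^{(i)}\to1$, we can choose $i$ with $\lambda:=\lambda^{(i)}\sim\Delta/v$. Then $\log i\sim\Lambda$, $i\le T$ for large $n$, and the weight of this term is $\exp\{-(1+o(1))\Lambda\}$. With $\delta=\delta^{(i)}$, we have $\delta=o(\Delta)$ and $\lambda\delta T\to\infty$.

Put $c=e^{-\delta}$. The function $\ell$ is positively homogeneous and increasing in $y$, and $L_s/b_s\ge cZ_s$. Hence
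\[
\log\ME_T(\lambda,\delta)\ge\sum_b\min_{0\le z\le2}\sum_{s\le T:\,b_s=b}h_s(z),\qquad
h_s(z)=\log\{1-\lambda_s+\lambda_sc\,\ell(Z_s,z)\}.
\]
Write the right side as $\sum_{s\le T}h_s(z_n)-\sum_b\Gamma_b$. Here $\Gamma_b\ge0$, since $z_n\in[0,2]$ for large $n$. Let $k_b$ be the number of days up to $T$ in bin $b$, and put $J=\sum_b\log(1+\lambda k_b)$.

\emph{Step 1: $\E J=o(\lambda T)$.} At most $N=2H/\delta+2$ bins can contain a report with $|\log r_t|\le H$. By concavity, they contribute at most $N\log(1+\lambda T/N)$. For fixed $H$ this is $o(\lambda T)$, because $\lambda\delta T\to\infty$. The other bins contribute at most $\lambda\,\#\{t\le T:|\log r_t|>H\}$. Let $H\to\infty$ and use tightness.

\emph{Step 2: the main term.} The variables $D_s=c\,\ell(Z_s,z_n)-1\ge-1$ are iid. Their mean is $(1+o(1))\Delta$, and their squares are uniformly integrable with mean tending to $v$. For $y\ge-\lambda$ we have $\log(1+y)\ge y-y^2/\{2(1-\lambda)\}$, so
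\[
\sum_sh_s(z_n)\ge\E D_1\sum_s\lambda_s+\sum_s\lambda_s(D_s-\E D_s)-\frac{\lambda^2}{2(1-\lambda)}\sum_sD_s^2.
\]
Now $\sum_s(\lambda-\lambda_s)\le\sum_b\min(\lambda k_b,1)\le J/\log2=o_{\Pp}(\lambda T)$. The middle sum is a martingale of size $O_{\Pp}(\lambda\sqrt T)=o_{\Pp}(\lambda^2T)$. Also $T^{-1}\sum_sD_s^2\to v$ in probability. The right side is therefore $(1+o_{\Pp}(1))T\Delta^2/(2v)$.

It remains to prove
\begin{equation}\label{eq:cost}
\E\Gamma_b\le C\,\E\{\lambda\log(1+\lambda k_b)+\lambda^3k_b\}.
\end{equation}
Indeed, \eqref{eq:cost} and Step 1 give $\E\sum_b\Gamma_b=o(\lambda^2T)$.

\emph{Step 3: a pathwise bound in one bin.} Fix $b$, and count every day after $T$ as a visit to $b$. Let $Y_1,Y_2,\dots$ be the innovations at successive visits. Visits are predictable, so the $Y_l$ are iid from $G$, and $\{k_b\ge m\}$ is independent of $(Y_l)_{l\ge m}$. Put $u_l=\min(\lambda,l\lambda^2)$ and $U_m=\sum_{l\le m}u_l$. For $z\in[0,2]$, let $\zeta=|z-z_n|$ and
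\[
d_l(z)=\ell(Y_l,z)-\ell(Y_l,z_n)=\frac1{1-p}\int_{z_n}^z(\1\{Y_l\le y\}-p)\dd y.
\]
Then $|d_l(z)|\le C\zeta$, and the density condition gives $\E d_l(z)\ge2c_1\zeta^2$ with $c_1>0$. All factors are at least $1/2$. By the mean value theorem, at the $l$th visit,
\[
h_s(z)-h_s(z_n)\ge cu_ld_l(z)-Cu_l^2\zeta(1+Y_l).
\]
Define
\[
S_m=\sup_y\Big|\sum_{l\le m}u_l\{\1\{Y_l\le y\}-G(y)\}\Big|+\Big|\sum_{l\le m}u_l^2(Y_l-\E Y_l)\Big|.
\]
The sum of $h_s(z)-h_s(z_n)$ over the first $m$ visits is at least $c_1\zeta^2U_m-C\zeta(S_m+\lambda U_m)$. Minimizing over $\zeta$ gives, for $m=k_b\ge1$,
\begin{equation}\label{eq:path}
\Gamma_b\le C(S_m^2/U_m+\lambda^3m).
\end{equation}

\emph{Step 4: the random number of visits.} Let $\Theta_j$ be the maximum over $2^j\le m<2^{j+1}$ of the expression defining $S_m$, with the sums restricted to $2^j\le l\le m$. We claim that
\[
\E\Theta_j^2\le C\sum_{2^j\le l<2^{j+1}}u_l^2\le C2^ju_{2^j}^2.
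\]
For the full block, the supremum over $y$ has second moment at most $16\sum u_l^2$. This follows by symmetrization and Doob's inequality along the sorted observations. The other term has second moment at most $C\sum u_l^4$. Both terms are submartingales in $m$, so Doob's inequality proves the claim.

Since $U_{2^j}\ge2^{j-1}u_{2^j}$, we get $\E\Theta_j^2/U_{2^j}\le Cu_{2^j}$. Next, $S_m\le\sum_{j:2^j\le m}\Theta_j$. Also $U_{2^{j+1}}\ge2U_{2^j}$, so $\sum_{j:2^j\le m}U_{2^j}\le2U_m$. The Cauchy--Schwarz inequality gives
\[
S_m^2/U_m\le2\sum_{j:2^j\le m}\Theta_j^2/U_{2^j}.
\]
The variable $\Theta_j$ is independent of $\{k_b\ge2^j\}$. At $m=k_b$, the right side therefore has expectation at most
\[
C\,\E\sum_{j:2^j\le k_b}\lambda\min(1,\lambda2^j)\le C\lambda\,\E\log(1+\lambda k_b).
\]
Together with \eqref{eq:path}, this proves \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
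We adapt the argument of \citet{F64}. Let $z_0=\VaR_p(G)$, $\psi=\ell(\cdot,z_0)-1$, $v=\int\psi^2\dd G>0$ and $\theta_n=1/n!$. Let $\psi_n$ be $\min(\psi,\theta_n^{-1/2})$, centered under $G$. For large $n$, put $\mathrm dG_n=(1+\theta_n\psi_n)\dd G$. The density ratio tends to one uniformly, so $z_n\to z_0$. Moreover,
\[
\int\ell(y,z)\dd G_n=\int\ell(y,z)\dd G+\theta_n\{v+o(1)+O(|z-z_0|)\}.
\]
Evaluating at $z_0$ and $z_n$ gives $\Delta_n\sim v\theta_n$. Thus $(G_n)$ is regular and $\Lambda_n\sim\log n$.

Put $t_n=\lfloor(1-\eta)T_n^*\rfloor$. Under $G_n$, one log likelihood ratio has mean $(1+o(1))v\theta_n^2/2$ and variance $O(\theta_n^2)$. This has two consequences. First, the likelihood ratio of $t_n$ observations is at most $n^{1-\eta/2}$ with $\Pp_n$-probability tending to one. Second, since $t_{n-1}\theta_n^2\to0$, Pinsker's inequality gives $\Pp_n(\tau\le t_{n-1})\le\alpha+o(1)$.

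If the claim failed, there would be $\epsilon>0$ with $\Pp_n(t_{n-1}<\tau\le t_n)\ge2\epsilon$ for all large $n$. Under iid losses from $G$, these disjoint events would have probabilities at least $\epsilon n^{-1+\eta/2}$. Their sum would diverge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
(a) For $z\in[0,b_t]$, the conditional second moment of $D_t(z)=\ell(L_t,z)/b_t-1$ is at most some $B'=B'(p,B)$. Choose $i$ with $\lambda=\lambda^{(i)}\sim\Delta/(10B')$, and let $\delta=\delta^{(i)}$. For small $\Delta$, \eqref{eq:ru} shows that the conditional mean of $D_t(z)$ is at least $(1+\Delta)e^{-\delta}-1\ge\Delta/2$. Since $1/(1+y)\le1-y+2y^2$ for $y\ge-1/2$,
\begin{equation}\label{eq:recip}
\E[\{1+\lambda_tD_t(z)\}^{-1}\mid\mathcal F_{t-1}]\le\exp(-\lambda_t\Delta/4).
\end{equation}
There are $N=O(\Delta^{-1}\sqrt{\log\log(1/\Delta)})$ bins, so $\sum_{t\le T}\lambda_t\ge\lambda T-N\ge\lambda T/2$. Hence, for any fixed choice of one $z$ per bin, the reciprocal of the total product has mean at most $\exp(-\lambda\Delta T/8)$.

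Restrict each $z$ to a grid of mesh $\Delta^2$. By Markov's inequality and a union bound, all the resulting products are at least $\exp(\lambda\Delta T/16)$, except with probability
\[
(C\Delta^{-2})^N\exp(-\lambda\Delta T/16)\to0.
\]
Leaving the grid changes the logarithm by $O(\lambda\Delta^2T)$, and the mixture weight costs $O(\log\log(1/\Delta))$. Both are $o(\lambda\Delta T)$, and $\lambda\Delta T\to\infty$.

(b) We use a belief-splitting construction in the style of \citet{AM95}. For $|\theta|\le3\Delta$, let $G_\theta$ put the masses
\[
p-4(1-p)\theta,\qquad(1-p)(\tfrac12-\Delta+5\theta),\qquad(1-p)(\tfrac12+\Delta-\theta)
\]
on $0$, $1/2$ and $3/2$. Then $\ES_p(G_0)=1+\Delta$, and
\begin{equation}\label{eq:cert}
\int\ell(y,0)\dd G_\theta=1+\Delta+\theta,\qquad\int\ell(y,\tfrac12)\dd G_\theta=1+\Delta-\theta.
\end{equation}
Consider the report levels $a_j=(1+10\Delta)^j\le2$, for $1\le j\le N$, where $N$ is of order $1/\Delta$. For signs $s\in\{\pm1\}^N$, let $\mathcal S_s$ consist of the pairs $(a_j,\text{law of }a_jZ)$ with $Z\sim G_\theta$ and $s_j\theta\in[\Delta,3\Delta]$.

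We check that $\mathcal S_s$ is poolable. Let $j$ be the highest level in a mixture. Take $z=a_j/2$ if $s_j=1$, and $z=0$ otherwise. By \eqref{eq:cert}, $\ell(\cdot,z)$ has mean at most $a_j$ under each component at level $j$. Now take a component at a lower level $\chi a_j$, so that $\chi\le1/(1+10\Delta)$. Its mean is at most $a_j\chi(1+4\Delta)$ if $z=0$, and at most $a_j\{\frac12+\chi(\frac12+4\Delta)\}$ if $z=a_j/2$. Both bounds are at most $a_j$, so \eqref{eq:ru} gives poolability.

Draw the signs uniformly at random, use the levels in turn, and set $L_t=r_tZ_t$. At level $j$, let $\varpi$ be the current posterior probability that $s_j=1$, given the observed data. Draw $Z_t$ from $G_{4\Delta(1-\varpi)}$ if $s_j=1$, and from $G_{-4\Delta\varpi}$ otherwise. Move to the next level as soon as $\varpi$ leaves $[1/4,3/4]$. After the last level, use any fixed element of $\mathcal S_s$. Given the signs, this process satisfies $H_0$. A level-$\alpha$ test therefore rejects it with probability at most $\alpha$.

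Since $G_\theta$ is affine in $\theta$, the law of $Z_t$ given the observed past is exactly $G_0$ until the levels run out. Let $\Pp_\Delta$ have $Z_t$ iid from $G_0$, the same rule for the reports, and report $2$ after the last level. Then $\Pp_\Delta\in\mathcal Q_\Delta$, and the two observed processes have the same law until the levels run out.

Under $\Pp_\Delta$, within each level, $\varpi$ is a martingale started at $1/2$ with increments $O(\Delta)$. By Doob's inequality, each level lasts at least $c'\Delta^{-2}$ days with probability at least $1/2$, for some $c'=c'(p)>0$, independently of the earlier levels. By the law of large numbers, the levels together last more than $c\Delta^{-3}$ days with probability tending to one, for some $c=c(p)>0$. This proves the claim.
\end{proof}

\end{document}
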